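# Exact ground states and long range order of dipolar bosons on a two-leg flux ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dipolar bosons on a two-leg ladder in an artificial magnetic field, keeping the whole $1/r^3$ tail. A sharp plaquette inequality lets us minimize the mean-field energy globally, with no ansatz and no expansion in the coupling. For repulsive dipoles on a square ladder with $U\geq1.4V$ and a single band minimum, the ground state is either the Meissner state or a period-two interleg charge density wave (CDW). The transition is continuous, and we locate it in closed form. On narrower ladders we find the exact Meissner boundary and show that the tail produces an incommensurate interleg CDW. We then prove that the period-two CDW has true long range order in the quantum ground state at large finite filling, despite the complex hopping. For dipoles along the legs we obtain the collapse threshold and exact biased ladder ground states.

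## I. INTRODUCTION

A two-leg ladder is the narrowest lattice on which a magnetic field has an orbital effect. Bosons on it form Meissner and vortex phases [1], which are accessible with cold atoms [2, 3]. Contact interactions add a biased ladder phase with unequally populated legs [4–6]. Since dipolar lattice gases now display density order [7], it is natural to ask how this order competes with the flux.

Natu [8] addressed this question at large filling, using two-mode trial states and an interaction cut off at next nearest neighbors. That work proposed an *interleg CDW*, in which the two legs are modulated out of phase. Sachdeva, Singh and Busch [9] treated nearest neighbor interactions with Bogoliubov, Gutzwiller and cluster methods. Numerical studies have since found supersolids on ladders without flux [10], and a flux-induced CDW of hard-core bosons [11]. To our knowledge, none of these density waves has been proved to be the ground state of a flux ladder with dipolar interactions, even in mean-field theory.

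Our main results are as follows.

1. We give explicit conditions, for interactions of any range, under which the Meissner, interleg CDW or biased ladder state is a global mean-field minimum (Theorem 1).
2. For repulsive dipoles on the square ladder with $U>U_0\approx1.38V$, this settles the phase diagram wherever the band has one minimum (Theorem 2).
3. For narrower ladders we find the exact Meissner boundary. The dipolar tail makes the adjoining CDW incommensurate over a window of couplings (Theorem 3).
4. The quantum ground state has long range interleg CDW order at large finite filling (Theorem 4).
5. Contrary to Ref. [8], an interleg CDW of finite amplitude cannot persist to arbitrarily weak repulsion, and the model with attractive rungs collapses at $U=0$.

Our lower bound combines cluster bounds of Anderson's type [12] with Fourier bounds of Luttinger–Tisza type [13]. The quantum proof uses coherent-state symbols [14], exponential weights [15] and a space-time Peierls argument. Earlier quantum Peierls arguments rely on reflection positivity [16] or on small quantum perturbations of a classical model [17]; see Ref. [18] for gapless magnets. Here the hopping is complex and is not small. We handle it with a local energy estimate obtained by cutting and rejoining the ladder.

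## II. THE MODEL

Consider a ring of $L$ rungs, with $L$ even, unit spacing along the legs and rung length $d$. The Hamiltonian of Ref. [8], in a translation invariant gauge, is

$$
H=-\sum_l\Big[Je^{i\phi/2}\big(\psi^\dagger_{l+1,1}\psi_{l,1}+\psi^\dagger_{l,2}\psi_{l+1,2}\big)+K\psi^\dagger_{l,1}\psi_{l,2}+\text{h.c.}\Big]+\frac12\sum_{ij}V_{ij}\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i . \tag{1}
$$

Here $J,K>0$ and $0<\phi<\pi$. Sites $r$ rungs apart interact through $V_\parallel(r)$ on the same leg and $V_\perp(r)$ on opposite legs, summed over periodic images. Both functions are even and summable, and $V_\parallel(0)=U$. Define

$$
w_\pm=V_\parallel\pm V_\perp,\qquad W_\pm(q)=\sum_{r\in\mathbb Z}w_\pm(r)\cos qr,\qquad x=\sin^2\frac q2,
$$

$$
a=J\cos\frac\phi2,\qquad b=J\sin\frac\phi2,\qquad K_c=\frac{2b^2}{a}.
$$

Note that $2a+K_c=2J^2/a$. The lower band has one minimum for $K\ge K_c$ and two otherwise [4]. Its bottom is $-\varepsilon(K)$, where

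$$
\varepsilon(K)=2a+K\quad(K\ge K_c),\qquad \varepsilon(K)=J\sqrt{4+K^2/b^2}\quad(K\le K_c).
$$

In mean-field theory the $\psi_{l,\mu}$ are complex numbers. Put

$$
\rho_l=|\psi_{l,2}|^2+|\psi_{l,1}|^2,\qquad s_l=|\psi_{l,2}|^2-|\psi_{l,1}|^2,\qquad X_l=\psi_{l,1}^*\psi_{l,2},
$$

and $f_q=L^{-1}\sum_le^{-iql}f_l$ for $q\in(-\pi,\pi]$. The energy is

$$
E=T_K+\frac L4\sum_q\big(W_+|\rho_q|^2+W_-|s_q|^2\big), \tag{2}
$$

where $T_K$ is the hopping energy. Except in Sec. III E and the Appendix, a *ground state* means a global minimizer of $E$ at $N=\sum_l\rho_l=nL$. We allow any boundary twist in this minimization, although only plane waves with nonzero momentum need one. An overbar denotes an average over $l$, and $\delta\rho_l=\rho_l-n$.

### A. A plaquette inequality

Plaquette $l$ consists of rungs $l$ and $l+1$. Its two diagonals carry the vectors $u_l=(\psi_{l,1},\psi_{l+1,2})$ and $v_l=(\psi_{l+1,1},\psi_{l,2})$. Set $D_l=|u_l||v_l|$. Then

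$$
4D_l^2=(\rho_l+\rho_{l+1})^2-(s_{l+1}-s_l)^2,\qquad 4|X_l|^2=\rho_l^2-s_l^2. \tag{3}
$$

**Lemma 1.** *For every $\psi$ and $K\geq0$, $\;T_K\ge-\varepsilon(K)\sum_lD_l$.*

*Proof.* For any $\kappa$ with $\operatorname{Re}\kappa=K/2$,

$$
T_K=-2\operatorname{Re}\sum_lv_l^\dagger Mu_l,\qquad M=\begin{pmatrix}a+ib&\kappa\\ \kappa&a+ib\end{pmatrix}. \tag{4}
$$

Indeed, the off-diagonal entries give $\kappa(X_{l+1}+X_l^*)$, so $\operatorname{Im}\kappa$ cancels in the sum. The matrix $M$ is normal, with eigenvectors $(1,\pm1)$ and eigenvalues $a+ib\pm\kappa$.

For $K\ge K_c$ choose $\kappa=K/2-ib$. The first eigenvalue is $a+K/2$, and its square exceeds the squared modulus of the second by $2a(K-K_c)$. For $K\le K_c$ choose $\kappa=-iK(a+ib)/2b$. Both eigenvalues then have modulus $J\sqrt{1+K^2/4b^2}$. In either case $\|M\|=\varepsilon(K)/2$. ∎

### B. Exact ground states

For $0<\gamma\le n/2$ let

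$$
s_*=\sqrt{n^2-4\gamma^2},\qquad \alpha_\pm=\sqrt{(n\pm s_*)/2},\qquad \Theta=\sqrt{J^2n^2-4b^2\gamma^2}.
$$

We consider three states, all with $\rho_l=n$ and $X_l=\gamma$.

- *Meissner:* $\psi_{l,\mu}=\sqrt{n/2}$, so $\gamma=n/2$.
- *Interleg CDW:* $(\psi_{l,1},\psi_{l,2})$ alternates between $(\alpha_-,\alpha_+)$ and $(\alpha_+,\alpha_-)$.
- *Biased ladder* [4]: $(\psi_{l,1},\psi_{l,2})=e^{ikl}(\alpha_-,\alpha_+)$, with $k=-\arctan(bs_*/an)$.

The first two have no rung current. Their legs carry opposite currents of size $2b\gamma$, so the chiral current is $j_c=4b\gamma$.

Call a pair $G_0,G_1\ge0$ *admissible* if, for all $q$,

$$
P_+=W_+-G_0-G_1(1-x)\ge0,\qquad P_-=W_-+G_0+G_1x\ge0. \tag{5}
$$

**Theorem 1.** *Let $(G_0,G_1)$ be admissible.*

*(a) If $K-nG_0/2\ge K_c$ and $n(G_0+G_1)\le2(2a+K)$, the Meissner state is a ground state.*

*(b) If $P_-(\pi)=0$, $\gamma=(2a+K)/(G_0+G_1)<n/2$ and $K-G_0\gamma\ge K_c$, the interleg CDW with this $\gamma$ is a ground state.*

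*(c) Let $P_-(0)=0$ and $K<K_c+nG_0/2$. Let $\gamma\in(0,n/2)$ be the unique root of $K=G_0\gamma+4b^2\gamma/\Theta$. If $G_1\le4J^2/\Theta$, the biased ladder with this $\gamma$ is a ground state.*

*Proof.* Put $K'=K-G_0\gamma$. By Eq. (3) and Parseval's identity,

$$
E=T_{K'}+\sum_l\Big[G_0|X_l-\gamma|^2-G_0\gamma^2+\frac{G_1}4D_l^2\Big]+\frac L4\sum_q\big(P_+|\rho_q|^2+P_-|s_q|^2\big). \tag{6}
$$

Let $f(D)=-\varepsilon(K')D+G_1D^2/4$ and $D_*=\min\{n,\,2\varepsilon(K')/G_1\}$. Then $f'(D_*)\le0$, and $f'(D_*)=0$ if $D_*<n$. Apply Lemma 1, expand $f$ about $D_*$, and use $\sum_lD_l\le N$. For every $\psi$, whatever its norm,

$$
E\ge Le_*+\mu_*(N-nL)+R, \tag{7}
$$

where

$$
R=\sum_l\Big[G_0|X_l-\gamma|^2+\frac{G_1}4(D_l-D_*)^2\Big]+\frac L4\sum_q\big(P_+|\delta\rho_q|^2+P_-|s_q|^2\big)\ge0,
$$

$$
e_*=f(D_*)-G_0\gamma^2+\tfrac14n^2P_+(0),\qquad \mu_*=f'(D_*)+\tfrac12nP_+(0).
$$

Each proposed state has $X_l=\gamma$, $\delta\rho=0$ and $P_-s_q=0$. It therefore has energy $Le_*$ if $D_l=D_*$ and $T_{K'}=-L\varepsilon(K')D_*$.

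In cases (a) and (b), $D_l=2\gamma$ and $T_{K'}/L=-2\gamma(2a+K')$, with $K'\ge K_c$. The hypotheses of (a) give $D_*=n=2\gamma$. In (b), $\varepsilon(K')=G_1\gamma$, so again $D_*=2\gamma$.

In case (c), $K'=4b^2\gamma/\Theta$ increases from $0$ to $K_c$ as $\gamma$ goes from $0$ to $n/2$, so the root exists and is unique. We have $\varepsilon(K')=2J^2n/\Theta$, hence $D_*=n=D_l$. Finally, $T_{K'}/L=-2\Theta-2K'\gamma=-2J^2n^2/\Theta$. ∎

## III. REPULSIVE DIPOLES

For dipoles perpendicular to the ladder, $V_\parallel(r)=V/|r|^3$ for $r\ne0$ and $V_\perp(r)=V(r^2+d^2)^{-3/2}$. We write $G=-W_-(\pi)$.

### A. Properties of the interaction

As is customary for power laws [19], we use a Laplace representation. For $r\ge1$,

$$
w_\pm(r)=V\int_0^\infty e^{-rt}\Big[\frac{t^2}2\pm\frac td\,\mathrm J_1(td)\Big]dt .
$$

Both weights are nonnegative, because the Bessel function obeys $|\mathrm J_1(z)|\le z/2$. Moreover,

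$$
2\sum_{r\ge1}e^{-rt}\cos qr=\frac{\sinh t}{\cosh t-1+2x}-1 .
$$

Thus $W_\pm$ are decreasing functions of $x$ with strictly positive second derivative.

Let $S_\pi^\pm=-dW_\pm/dx$ at $x=1$, and $S_0=-dW_-/dx$ at $x=0$. Convexity gives

$$
W_\pm\ge W_\pm(\pi)+S_\pi^\pm(1-x),\qquad W_-\ge W_-(0)-S_0x. \tag{8}
$$

The slopes are

$$
S_0=4\sum_{r\ge1}r^2w_-(r),\qquad S_\pi^-=4\sum_{r\ge1}(-1)^{r+1}r^2w_-(r),
$$

$$
S_\pi^++S_\pi^-=V\int_0^\infty\frac{2t^2\sinh t}{(\cosh t+1)^2}\,dt=8V\ln2 .
$$

Since $0\le w_-(r)\le3Vd^2/2r^5$, the terms with $r\ge2$ contribute at most $6[\zeta(3)-1]V<1.22V$ in magnitude to $S_0$ or $S_\pi^-$ when $d\le1$. Also $4w_-(1)\le4V$, and $4w_-(1)\approx2.586V$ at $d=1$. Hence

$$
S_0<S_\pi^++S_\pi^-\quad(d\le1),\qquad S_\pi^\pm>1.3V\quad(d=1). \tag{9}
$$

Finally,

$$
W_\pm(\pi)=U-\tfrac32\zeta(3)V\pm V_\pi,\qquad V_\pi=\sum_{r\in\mathbb Z}(-1)^rV_\perp(r).
$$

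The first terms of this alternating series show that $V_\pi>0$ for $d\le1$. At $d=1$, $V_\pi\approx0.43V$.

### B. Interleg CDW

On the square ladder, $d=1$, define

$$
U_0=\tfrac32\zeta(3)V-V_\pi\approx1.38V,\qquad U_1=\tfrac32\zeta(3)V+V_\pi\approx2.23V .
$$

Then $W_+(\pi)=U-U_0$ and $G=U_1-U$.

**Theorem 2.** *Let $d=1$, $U>U_0$ and $K\ge K_c$. The Meissner state is a ground state if*

$$
nG\le4J\cos(\phi/2)+2K. \tag{10}
$$

*Otherwise the interleg CDW is a ground state, with*

$$
s_l=\pm(-1)^l\sqrt{n^2-\frac{4(2a+K)^2}{G^2}},\qquad j_c=\frac{4b(2a+K)}{G}. \tag{11}
$$

*In both cases every ground state has the stated density profile.*

*Proof.* Take $G_0=0$. If $G>0$, take $G_1=G$. Since $G<2V_\pi<S_\pi^\pm$, Eq. (8) gives

$$
P_+\geq W_+(\pi)>0,\qquad P_-\ge(S_\pi^--G)(1-x),\qquad P_-(\pi)=0. \tag{12}
$$

If $G\le0$, any sufficiently small $G_1>0$ gives $P_\pm>0$. Theorem 1(a) or (b) now applies.

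Every ground state has $R=0$. This forces $\rho_l=n$ and $s_l\propto(-1)^l$, and $D_l=D_*$ fixes the amplitude. ∎

The transition is continuous, and in the ordered phase the chiral current is independent of the density. The threshold (10) falls as the flux grows. Flux alone can therefore turn the Meissner state into a CDW with no intervening vortex phase. This is an exact soft-core counterpart of the numerical finding of Ref. [11].

Theorem 1 also covers truncated interactions. With a nearest neighbor repulsion $V$ on legs and rungs and $U\ge V$, the pair $(0,\max\{3V-U,0\})$ is admissible. Equations (10) and (11) then give a ground state for $K\geq K_c$, with $G=3V-U$.

### C. Incommensurate interleg CDW

On narrower ladders the first unstable mode need not be at $q=\pi$. Define

$$
K_M=K_c-\min_q\Big[\frac{2J^2}a\sin^2\frac q2+\frac n2W_-(q)\Big]. \tag{13}
$$

By convexity the minimizer $q_*\in[0,\pi]$ is unique. It lies strictly between $0$ and $\pi$ exactly when

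$$
S_\pi^-<\frac{4J^2}{an}<S_0, \tag{14}
$$

and it moves continuously from $0$ to $\pi$ as $n$ increases through this window.

**Theorem 3.** *Let $d\le1$, $U>\frac32\zeta(3)V$ and $K\ge K_c$.*

*(a) The Meissner state is a ground state if $K\ge K_M$. It is not one if $K<K_M$ and $L$ is large.*

*(b) Suppose that $K_M>K_c$ and that (14) holds. There are $c,C>0$ such that, for $K=K_M-\delta$ with $\delta>0$ small and $L\ge L_0(\delta)$, every ground state obeys*

$$
c\delta\le\overline{s^2}\le C\delta,\qquad \overline{\delta\rho^2}\le C\delta^2,\qquad \sum_q(|q|-q_*)^2|s_q|^2\le C\delta^2 .
$$

Thus the leg imbalance grows as $\sqrt\delta$, and its spectrum concentrates at $\pm q_*$. The total density is uniform to that order.

*Proof.* We first show that $P_+>0$ whenever $G_0\geq0$, $0\leq G_1\le S_0$, and $P_-$ vanishes at some $x_1$. At that point Eq. (8) gives

$$
G_0+G_1x_1\le G-S_\pi^-(1-x_1).
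$$

Hence $G_0\le G$ and, by Eq. (9), $G_0+G_1\le G+S_\pi^+$. The assumption on $U$ gives $W_+(\pi)>\max\{G,0\}$. So the line $G_0+G_1(1-x)$ lies strictly below $W_+(\pi)+S_\pi^+(1-x)$ at both ends of $[0,1]$, and Eq. (8) gives $P_+>0$. Clearly $P_+>0$ also for $G_0=G_1=0$.

(a) Put $g_0=2(K-K_c)/n$ and $g_1=4J^2/an$. The condition $K\ge K_M$ says that $P_-\ge0$ for the pair $(g_0,g_1)$. Among the pairs in $[0,g_0]\times[0,g_1]$ with $P_-\ge0$, choose one with the least sum. Either it is $(0,0)$, or $P_-$ has a zero. Also $G_1\le S_0$, since otherwise Eq. (8) would allow us to lower $G_1$. The pair is therefore admissible, and it satisfies Theorem 1(a).

For the converse, take $\psi_{l,1}\propto1+i\theta_l-m_l$ and $\psi_{l,2}\propto1+i\theta_l+m_l$, with $m_l,\theta_l$ real and a common normalization. To second order,

$$
T_K+(2a+K)N=n\sum_l\Big[a(\nabla m_l)^2+a(\nabla\theta_l)^2+2Km_l^2+2b(m_l+m_{l+1})\nabla\theta_l\Big],
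$$

where $\nabla f_l=f_{l+1}-f_l$. Choose $m_l=\eta\cos ql$ with $q\ne0$, and choose $\theta$ with zero mean and $\nabla\theta_l=-(b/a)(m_l+m_{l+1})$. Then $s_l=2nm_l+O(\eta^3)$ and $\delta\rho_l=O(\eta^2)$. The energy per rung relative to the Meissner state is

$$
\Delta=n\,\overline{m^2}\Big[2(K-K_c)+\frac{4J^2}ax+nW_-(q)\Big]+O(\eta^4). \tag{15}
$$

If $K<K_M$, this is negative for $q$ near $q_*$ and small $\eta$.

(b) Taking $\eta^2$ to be a small multiple of $\delta$ in Eq. (15) shows that ground states have $\Delta\le-c\delta^2$.

Now apply Eq. (7) at $K_M$, with the pair $(g_0,g_1)$ evaluated there. We have $g_0>0$, $P_+\ge c$ and $P_-\ge c(|q|-q_*)^2$. Put $\xi_l=X_l-n/2$. Lowering $K$ by $\delta$ adds $2\delta\,\overline{\operatorname{Re}\xi}$ to $\Delta$, so

$$
g_0\overline{|\xi|^2}+c\,\overline{\delta\rho^2}+c\sum_q(|q|-q_*)^2|s_q|^2+c\delta^2\le-2\delta\,\overline{\operatorname{Re}\xi}.
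$$

Cauchy–Schwarz gives $\overline{|\xi|^2}\le4\delta^2/g_0^2$. Every term on the left is then $O(\delta^2)$, and $-\overline{\operatorname{Re}\xi}$ lies between two positive multiples of $\delta$. By Eq. (3),

$$
\overline{s^2}=\overline{\delta\rho^2}-4n\,\overline{\operatorname{Re}\xi}-4\overline{|\xi|^2},
$$

which gives the remaining claim. ∎

The condition $K_M>K_c$ holds whenever $W_-(0)<0$. An example is $d=1/2$ with $2V\le U\le7V$. If the interaction is cut off at next nearest neighbors, $W_-$ is linear in $x$ and the window (14) is empty. This incommensurate onset is thus an effect of the tail.

### D. Weak interactions

The following bound holds for every $K$ and every repulsive interaction, including $U=0$.

**Proposition 1.** *If all $V_{ij}\ge0$, every ground state satisfies*

$$
\overline{|s_{l+1}-s_l|}\le n\sqrt{2nW_+(0)/J}.
$$

*Proof.* A plane wave at the band bottom has $E\le-\varepsilon N+Ln^2W_+(0)/2$. The interaction energy is nonnegative, and Lemma 1 gives

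$$
T_K+\varepsilon N\ge\frac\varepsilon2\sum_l(|u_l|-|v_l|)^2 .
$$

So $\overline{(|u|-|v|)^2}\le n^2W_+(0)/\varepsilon$ in a ground state. Now apply Cauchy–Schwarz to $s_{l+1}-s_l=|u_l|^2-|v_l|^2$, using $\overline{(|u|+|v|)^2}\le4n$ and $\varepsilon\ge2J$. ∎

The interleg modulation therefore vanishes with the coupling. Reference [8] finds otherwise because its second ansatz assigns the lower-band kinetic energy to states whose coefficients differ on the two legs. Such states have weight in the upper band.

### E. Quantum long range order

We return to the operator (1). Fix $J,K,\phi,nU$ and $nV$, and take $n$ large. We set the density through the chemical potential

$$
\mu=\mu_*-W_+(0)-V_{ii},\qquad \mu_*=\tfrac n2W_+(0)-\max\{2a+K,\ nG/2\}. \tag{16}
$$

Here $\mu_*$ is the constant in Eq. (7), and $V_{ii}$ is the on-site coupling. Let $\sigma_l$ be the sign of the operator $(-1)^l\hat s_l$, with $\operatorname{sgn}0=1$.

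**Theorem 4.** *Let $d=1$, $U>U_0$ and $K>K_c$. For all sufficiently large $n$, all even $L\ge3\sqrt n$ and every ground state of $H-\mu\hat N$, the following hold, with $c,C>0$ independent of $n$ and $L$.*

*(a) If $nG>2(2a+K)$, then for all $l,l'$,*

$$
\langle\sigma_l\sigma_{l'}\rangle\ge1-e^{-cn},\qquad(-1)^{l-l'}\langle\hat s_l\hat s_{l'}\rangle=n^2-\frac{4(2a+K)^2}{G^2}+o(n^2),
$$

*and $\langle\hat\rho_l\rangle=n+o(n)$. The errors are uniform in $l,l'$ and $L$.*

*(b) If $nG<2(2a+K)$, then $L^{-1}\sum_l\langle\hat s_l^2+(\hat\rho_l-n)^2\rangle\le Cn$.*

The proof is in the Appendix. Part (a) gives long range order when $L\to\infty$ at fixed finite $n$. Together, the two parts show that the order parameter per particle tends to its mean-field value on both sides of the line (10).

## IV. PARTIALLY ATTRACTIVE DIPOLES

### A. Dipoles along the rungs

For $d=1$, $V_\parallel(r)=V/|r|^3$ and $V_\perp(r)=V(r^2-2)(r^2+1)^{-5/2}$. Put $N/2$ particles on each site of one rung. The interaction energy is $[U-2V+o(1)]N^2/4$, so $E/N\to-\infty$ whenever $U<2V$. The same holds with the truncation of Ref. [8]. The cascade of density waves found there at $U=0$ therefore does not describe ground states.

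On the other hand, $\sum_r|V_\perp(r)|<2.76V$, so $W_\pm\ge0$ for $U\ge4.6V$. The pair $(0,0)$ is then admissible, and the Meissner state is a ground state for all $K\ge K_c$.

### B. Dipoles along the legs

Now $V_\parallel(r)=-2V/|r|^3$ and $V_\perp(r)=-V\partial_r^2(r^2+d^2)^{-1/2}$. The function $(r^2+d^2)^{-1/2}$ has Fourier transform $2\mathrm K_0(|q|d)$, where $\mathrm K_0$ is a modified Bessel function. Poisson summation gives

$$
\Sigma=\sum_{r\in\mathbb Z}V_\perp(r)=16\pi^2V\sum_{m\ge1}m^2\,\mathrm K_0(2\pi md)>0 .
$$

This is about $0.15V$ for $d=1$ and $5.3V$ for $d=1/2$. Put $U_c=4\zeta(3)V$.

**Proposition 2.** *The energy per particle stays bounded below as $L\to\infty$ if and only if $U\ge U_c$. For $U_c\le U\le U_c+\Sigma$, put $G_0=U_c+\Sigma-U$. Then the biased ladder of Theorem 1(c) is a ground state for all $K<K_c+nG_0/2$, and the Meissner state is one for all other $K$.*

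*Proof.* For $r\ne0$ we have $|V_\perp(r)|<2V/|r|^3$, so $w_\pm(r)<0$. Hence $W_\pm(q)\ge W_\pm(0)=U-U_c\pm\Sigma$.

In the stated window the pair $(G_0,0)$ has $P_-\ge0$, $P_-(0)=0$ and $P_+\ge2(U-U_c)$, so Theorem 1 applies. Larger $U$ only raises the energy.

For $U<U_c$, spread all particles evenly over $\ell$ adjacent sites of one leg. The interaction energy is $(N^2/2\ell)[U-U_c+o(1)]$ for large $\ell$ and $L\gg\ell$. Fixing a large $\ell$ gives $E/N\to-\infty$. ∎

This confirms the variational prediction of a biased ladder at weak rung hopping [8], and fixes its boundary with the full tail.

## V. SUMMARY AND DISCUSSION

A plaquette inequality yields exact Meissner, interleg CDW and biased ladder ground states of the dipolar flux ladder. In the regime solved here, the interleg CDW proposed in Ref. [8] exists, but it needs a finite coupling and appears continuously. It has period two on the square ladder, where its order survives quantum fluctuations. On narrower ladders the tail can make it incommensurate. Equation (11) offers a direct test: the chiral current grows linearly with density up to the threshold (10), and is constant beyond it.

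Several questions remain open. For repulsive dipoles with $K<K_c$ or small $U$, including the $U=0$ diagram of Ref. [8], we have only Proposition 1. We have not treated attractive rungs at intermediate $U$. Theorem 3 is a mean-field result. Theorem 4 gives no explicit minimum filling, and it does not establish superfluidity of the ordered phase.

## APPENDIX: PROOF OF THEOREM 4

We set $J=1$. The constants $c,C$ are independent of $n$ and of all lengths.

### 1. A sum of nonnegative terms

With coherent states $|z\rangle$, let $\operatorname{Op}(f)=\int f(z)|z\rangle\langle z|\prod_i d^2z_i/\pi$. Nonnegative functions give nonnegative operators. The expectation of $\operatorname{Op}(f)$ is the average of $f$ over the Husimi distribution of the state. For the coherent state at $z^0$, this is the distribution of $z^0+g$, with $g$ a standard complex Gaussian vector.

We have $\hat n_i=\operatorname{Op}(|z_i|^2-1)$ and $\hat n_i(\hat n_i-1)=\operatorname{Op}(|z_i|^4-4|z_i|^2+2)$. The choice (16) therefore gives

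$$
H-\mu\hat N=\operatorname{Op}(E-\mu_*N)+\text{const}.
$$

For part (b), take $G_0=0$ and $G_1$ slightly above $\max\{G,0\}$, so that $P_\pm\ge c/n$. The Meissner coherent state has energy at most $CL$ above the classical minimum. By Eq. (7), a ground state has $\langle\operatorname{Op}R\rangle\le CL$. Part (b) follows, because $\operatorname{Op}(s^2)\ge\hat s^2$ and $\operatorname{Op}(\delta\rho^2)\ge(\hat\rho+2-n)^2$.

For part (a), take $G_0=0$ and $G_1=G$, and put $y_l=s_l+s_{l+1}$. Up to a constant, which we drop from now on, Eqs. (4) and (6) give

$$
E-\mu_*N=\sum_lB_l+\frac L4\sum_q\big(P_+|\delta\rho_q|^2+Q|y_q|^2\big),\qquad Q=\frac{P_-}{4(1-x)},
$$

$$
B_l=-2\operatorname{Re}v_l^\dagger Mu_l+\frac G4D_l^2+\frac{\varepsilon^2}G\ \ge\ \frac G4(D_l-2\gamma)^2 .
$$

The functions $nP_+$ and $nQ$ are independent of $n$, and strictly positive by Eq. (12). Their Fourier coefficients are $O(r^{-3})$. For $Q$ this follows from $w_-(r)=O(r^{-5})$ and the Fejér kernel identity

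$$
Q=-\frac G4+\sum_{r\ge1}(-1)^{r+1}w_-(r)\sum_{|j|<r}(r-|j|)(-1)^je^{ijq}.
$$

Consider any quadratic form in a real sequence $\xi_l$ with symbol $\sum_rp_re^{iqr}\ge3p>0$. Choose $r_0$ with $\sum_{|r|>r_0}|p_r|\le p$. The form then equals

$$
p\sum_l\xi_l^2+\sum_l\sum_{r>r_0}|p_r|\big(\xi_l+\operatorname{sgn}(p_r)\xi_{l+r}\big)^2+\sum_l\Big(\sum_{j=0}^{r_0}f_j\xi_{l+j}\Big)^2
$$

for some real $f_j$. Indeed, subtracting the first two sums leaves a nonnegative trigonometric polynomial as symbol, which the Fejér–Riesz theorem factorizes.

Apply this to $\delta\rho$ and $y$. Then $E-\mu_*N$ is a sum of such squares and of the plaquette terms

$$
h_l=B_l+\frac pn\Big[\tfrac12(\delta\rho_l^2+\delta\rho_{l+1}^2)+y_l^2\Big],
$$

with $p>0$ independent of $n$. Write $\hat h_l=\operatorname{Op}(h_l)$. We need three facts.

*Zeros.* The function $h_l/n$ is a fixed nonnegative polynomial in $z/\sqrt n$, with quartic growth. Since $K>K_c$, the eigenvalue of $M$ on $(1,1)$ strictly dominates. So $h_l$ vanishes exactly on the two CDW patterns, each with an arbitrary overall phase.

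*Tails.* Assign to each square the string of plaquettes from its first index to its last. For an interval $I$ of rungs, let $H_I$ be $\operatorname{Op}$ of the sum of all terms contained in $I$. Given disjoint intervals, let $d_l$ be the distance from plaquette $l$ to the nearest plaquette contained in none of them. A square of range $r>r_0$ is at most $Cr^{-3}(h_l+h_{l+r})$, and one of range $r_0$ is at most $C\sum_{j=0}^{r_0}h_{l+j}$. Summing over ranges $r\ge d_l$,

$$
\sum(\text{terms contained in no interval})\le C\sum_l(1+d_l)^{-2}h_l. \tag{A1}
$$

*Occupations.* Let $\Pi_l^\delta$ project on occupations of plaquette $l$ that differ from each CDW density pattern by more than $\delta n$ on some site. For fixed $\delta>0$ and large $n$,

$$
\big[n+(\hat\rho_l^2+\hat\rho_{l+1}^2)/n\big]\Pi_l^\delta\le C_\delta\hat h_l. \tag{A2}
$$

The classical inequality, with $\delta/2$ in place of $\delta$, follows from compactness and quartic growth. Its left side depends only on the $|z_i|^2$, so its quantization is diagonal in the occupations $n_i$. In an occupation state each $|z_i|^2$ has mean and variance $n_i+1$. For fixed small $\eta$, Chebyshev's inequality puts all four $|z_i|^2$ within $\eta(n+n_i)$ of $n_i$ with probability at least $1/2$. This gives (A2). In particular, $\hat\rho_l+\hat\rho_{l+1}\le C(n+\hat h_l)$.

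### 2. Cutting and rejoining the ladder

Let $e_\ell$ be the ground energy of $H_{[1,\ell]}$, and $e_L^{\rm ring}\ge e_L$ that of the ring. All terms are nonnegative, so $e_\ell$ is superadditive. A CDW coherent state gives $e_\ell\le C\ell$. By Fekete's lemma,

$$
\bar e=\lim_\ell e_\ell/\ell=\sup_\ell e_\ell/\ell\le C.
$$

Call a state $\omega$ on $\ell\ge3$ rungs *regular* if, for every $j$, the sum of $\omega(\hat h_l)$ over the first $j$ plaquettes is at most $(\bar e+1)j$, and likewise for the last $j$. Put $k_n=\lceil\sqrt n\rceil+1$.

**Lemma 2.** *There is $\Lambda=o(n)$, independent of $\ell$ and $\omega$, such that every regular state satisfies*

$$
e^{\rm ring}_{2\ell+2k_n}\le2\omega(H_{[1,\ell]})+\Lambda .
$$

*Proof.* Measure the two end rungs in the coherent-state basis, with outcomes $z_1,z_\ell\in\mathbb C^2$. Let $\tilde z_1,\tilde z_\ell$ be the nearest points of

$$
\mathcal M=\{e^{i\theta}(\alpha_\mp,\alpha_\pm):\theta\in\mathbb R\}.
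$$

Place two copies of the conditional state of rungs $2,\dots,\ell-1$ on the ring. Flank each copy by coherent states at $\tilde z_1$ and $\tilde z_\ell$. Fill the two gaps with coherent states at points of $\mathcal M$, alternating the orientation and interpolating the phase linearly. Alternation fixes the parity of the gap length, and this parity is the same for both gaps. We can therefore use lengths $(k_n,k_n)$ or $(k_n-1,k_n+1)$.

Average the energy of this trial state over the outcomes. The terms inside the two copies contribute at most $2\omega(H_{[1,\ell]})$. Bound the rest by (A1), in which three kinds of plaquette appear.

- Plaquettes inside the copies contribute $O(1)$, by regularity and summation by parts.
- A plaquette between two coherent rungs contributes at most $C(1+n/k_n^2)$, since $h$ and its gradient vanish at the CDW patterns. These total $O(\sqrt n)$.
- Four plaquettes join a copy to a coherent rung.

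For the last kind we use, for any $\delta>0$,

$$
h(\tilde z_1+g,z_2)\le\delta n+C_\delta\big[h(z_1,z_2)+|g|^4/n\big],
$$

and the same bound at the other end. To verify it, rescale to $n=1$. If the bracket is small, $(z_1,z_2)$ is close to a zero of $h$ and $g$ is small, so the left side is below $\delta$. Otherwise quartic growth gives the bound. By regularity, its expectation is at most $\delta n+C_\delta'$. Since $\delta$ is arbitrary, these four plaquettes contribute $o(n)$. ∎

We may assume $\Lambda\ge2\bar e+2$. Let $\mathcal H\geq0$ be $H-\mu\hat N$ minus its ground energy.

**Lemma 3.** *For every set $S$ of plaquettes,*

$$
\mathcal H\ge\sum_{l\in S}(\hat h_l-3\Lambda). \tag{A3}
$$

*Proof.* We first show that the deficit $\Delta_\ell=\bar e\ell-e_\ell$ is at most $\Lambda$. Suppose that $\Delta_\ell>\Lambda$. In a ground state $\omega$ of $H_{[1,\ell]}$, choose a subinterval $I$ maximizing $\bar e|I|-\omega(H_I)$. The maximum is at least $\Delta_\ell>2\bar e$, so $|I|\ge3$.

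By maximality, deleting $j$ rungs from either end of $I$ lowers $\omega(H_I)$ by at most $\bar ej$. Hence $\omega$ is regular on $I$. Lemma 2 then gives a length $\ell'\le2\ell+2k_n$ with

$$
\Delta_{\ell'}-\Lambda\ge2(\Delta_\ell-\Lambda).
$$

After $j$ iterations the deficit is at least $2^j(\Delta_\ell-\Lambda)$, while the length is at most $2^j(\ell+2k_n)$. This contradicts $\Delta_\ell/\ell\to0$.

Next put $\ell=L/2-k_n$. Average a ground state of a much longer interval over all its windows of $\ell$ rungs. Each term lies in at most $\ell$ windows. The averaged state therefore has $\omega(H_{[1,\ell]})\le\bar e\ell+1$, and it has $\omega(\hat h_l)\le\bar e+1$ for each $l$. Lemma 2 gives $e_L^{\rm ring}\le\bar eL+2\Lambda$.

Finally, for nonempty $S$, cut the ring at the plaquettes of $S$. This leaves $|S|$ intervals with $L$ rungs in total. Dropping nonnegative terms,

$$
\mathcal H+e_L^{\rm ring}\ge\sum_{l\in S}\hat h_l+\sum_IH_I\ge\sum_{l\in S}\hat h_l+\bar eL-|S|\Lambda .
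$$

Together with the bound on $e_L^{\rm ring}$, this proves (A3). ∎

### 3. The cost of domain walls

All operators below conserve $\hat N$, so we work in a sector of fixed $N$, which is finite dimensional. Let $\Pi$ and $\Pi'$ be projectors that fix some of the $\sigma_l$. A *defect* is either a rung fixed to opposite values by $\Pi$ and $\Pi'$, or a plaquette whose two rungs are fixed to opposite values by $\Pi'$.

**Lemma 4.** *If there are $k$ defects, then $\|\Pi'e^{-\mathcal H}\Pi\|\le e^{-cnk}$.*

*Proof.* Write $m_l=(-1)^l\hat s_l$. To a rung defect assign $Y=\sigma m_l$, where $\sigma$ is the value fixed by $\Pi$. To a plaquette defect assign $Y=\min\{|m_l|,|m_{l+1}|\}$ if $m_lm_{l+1}>0$, and $Y=0$ otherwise. Each $Y$ is nonnegative on the range of $\Pi$ and nonpositive on that of $\Pi'$.

Let $\chi(t)=\min\{1,\max\{0,t\}\}$. For $0\le t\le1$ and small $\lambda>0$, set

$$
F_t=\lambda n\sum_{\rm defects}\chi(t-2Y/s_*).
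$$

Then $F_0\Pi=0$ and $F_1\Pi'=\lambda nk\,\Pi'$. Let $S$ consist of the plaquettes that contain a rung of some defect, so $|S|\le3k$.

A defect contributes to $\dot F_t$ only if $|Y|\le s_*/2$. Its plaquette is then far from both CDW patterns. By (A2) with $\delta=s_*/8n$, which is independent of $n$,

$$
\dot F_t\le C\lambda\sum_{l\in S}\hat h_l .
$$

The Hermitian part of $e^{F_t}\mathcal He^{-F_t}$ is obtained by multiplying each hopping matrix element by the hyperbolic cosine of the change in $F_t$. A hop changes $F_t$ by at most $C\lambda$, and does so only within plaquettes of $S$. The hopping form on a bond $ij$, even with its matrix elements replaced by their moduli, is bounded by $C(\hat n_i+\hat n_j)$. Hence

$$
\operatorname{Re}\big(e^{F_t}\mathcal He^{-F_t}\big)\ge\mathcal H-C\lambda^2\sum_{l\in S}(n+\hat h_l).
$$

For small $\lambda$, Lemma 3 absorbs all the $\hat h_l$ terms:

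$$
\dot F_t-\operatorname{Re}\big(e^{F_t}\mathcal He^{-F_t}\big)\le3k(C\lambda^2n+3\Lambda).
$$

The right side bounds the logarithmic derivative of $\|e^{F_t}e^{-t\mathcal H}\Pi\Psi\|$ for any vector $\Psi$. Therefore

$$
\|\Pi'e^{-\mathcal H}\Pi\|\le\exp\big[-k(\lambda n-3C\lambda^2n-9\Lambda)\big].
$$

Fix $\lambda$ small and use $\Lambda=o(n)$. ∎

### 4. Summing over contours

Let $\Omega$ be a ground state, and label the two rungs of interest $0$ and $r$, with $1\le r\le L/2$. Consider sign configurations on the rectangle of integer points $0\le l\le r$, $|t|\le r$. Give each configuration the complex weight

$$
\langle\Omega|\,\Pi_re^{-\mathcal H}\,\Pi_{r-1}e^{-\mathcal H}\cdots\Pi_{-r}e^{-\mathcal H}\,|\Omega\rangle,
$$

where $\Pi_t$ fixes the signs in row $t$. Since $e^{-\mathcal H}\Omega=\Omega$, the weights sum to one, and the weighted sum of $\sigma_{0,0}\sigma_{r,0}$ is $\langle\sigma_0\sigma_r\rangle$.

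Fix any subset of the signs and sum over the others. The result is a product of the same form. By Lemma 4, its modulus is at most $e^{-cnk}$ if the fixed signs disagree across $k$ bonds.

A *contour* is a connected component of the dual edges that cross disagreeing bonds. Call it *odd* if it crosses the row $t=0$ an odd number of times. The weights are not positive, so we replace the usual union bound by the identity

$$
\sigma_{0,0}\sigma_{r,0}=\prod_{\Gamma\ {\rm odd}}(1-2\cdot\mathbf 1_\Gamma).
$$

The product runs over all possible odd contours, and $\mathbf 1_\Gamma$ indicates that $\Gamma$ is a contour of the configuration.

Each $\mathbf 1_\Gamma$ depends on at most $6|\Gamma|$ signs, and a product of distinct indicators vanishes unless the contours are disjoint. The weighted sum of such a product thus has modulus at most $\prod_\Gamma(64e^{-cn})^{|\Gamma|}$. Expanding the identity gives

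$$
|\langle\sigma_0\sigma_r\rangle-1|\le\exp\Big[2\sum_{\Gamma\ {\rm odd}}(64e^{-cn})^{|\Gamma|}\Big]-1 .
$$

An odd contour with $k$ edges must cross one of the first $k$ or last $k$ bonds of the row $t=0$. Otherwise it could not reach the boundary of the rectangle, so it would be closed and would cross the row an even number of times. Each dual edge has at most six neighbors, so at most $36^k$ connected sets of $k$ edges contain a given edge. The exponent is therefore at most

$$
\sum_{k\ge1}4k\,(2304\,e^{-cn})^k\le Ce^{-cn}.
$$

After decreasing $c$, this proves the bound on $\langle\sigma_l\sigma_{l'}\rangle$.

Finally, (A3) with $S=\{l\}$ gives $\langle\hat h_l\rangle\le3\Lambda$. By (A2), for every fixed $\delta>0$,

$$
\big\langle(|\hat s_l|-s_*)^2+(\hat\rho_l-n)^2\big\rangle\le C\delta^2n^2+C_\delta n\Lambda ,
$$

so the left side is $o(n^2)$. Since $(-1)^l\hat s_l=\sigma_l|\hat s_l|$, Cauchy–Schwarz gives the remaining statements of part (a). ∎
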